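\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ai}{\mathfrak{a}}
\renewcommand{\d}{\text{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Weighted Paley-Wiener embeddings in the full range]{Weighted Paley-Wiener embeddings in the full range:\\ sharp constants, uniqueness and uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the norm of the embedding between the power-weighted Paley-Wiener spaces with parameters $\alpha>\beta>-1$. Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa found this norm when $\alpha-\beta$ is an integer, and estimated its logarithm in general with an error term of order at least $\alpha-\beta$. We find the norm for all real parameters, in terms of the first zero of an explicit determinant of Cauchy type, and we prove that the extremizer is unique in every dimension. We also give an asymptotic formula for the norm itself as $\alpha\to\infty$, uniform in $\beta$, with relative error $O(\alpha^{-2/3})$. It exhibits a transition at $\alpha-\beta\approx\alpha^{2/3}$. As applications, we show that the first eigenvalue of every Dirichlet polyharmonic buckling problem on the ball is simple, and that monotonicity asymptotically doubles the constant in the one-delta problem.
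\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prelude}
How strongly can an entire function of exponential type concentrate near the origin? If concentration is measured by a moment of even integer order, the question leads to an ordinary differential equation, and the answer is a determinant of Bessel functions. This paper deals with moments of arbitrary real order, for which the problem is nonlocal. The following instance of Theorems \ref{Thm_unique} and \ref{Thm_sharp} shows the form that the answer takes. We write $(x)_n=x(x+1)\cdots(x+n-1)$.

\begin{corollary}\label{Cor_sample}
Let $z_0$ be the smallest positive zero of the entire function
\[
\sum_{S}\Big(-\frac{4z}{3}\Big)^{|S|}\ \prod_{n\in S}\frac{(-\frac12)_n\,(\frac12)_n}{n!\,(n+1)!}\ \prod_{\substack{m,n\in S\\ m<n}}\frac{4(n-m)^2}{4(n-m)^2-9},
\]
where $S$ runs over the finite subsets of $\{0,1,2,\ldots\}$. Every entire function $f$ of exponential type at most $1$ satisfies
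\[
8z_0\int_{\R}|f(x)|^2\,\d x\le\int_{\R}|f(x)|^2\,|x|^3\,\d x .
\]
The constant is attained, by a function that is unique up to a scalar factor.
\end{corollary}

\subsection{Setup}
We use the framework of Carneiro et al.\ \cite{C+}. The exponential type of an entire function $F:\C^d\to\C$ is measured with respect to the norm $\|z\|=\sup\{|z\cdot t|\,;\ t\in\R^d,\ |t|\le1\}$. Given $\alpha>-1$ and $\delta>0$, the space $\mc H_\alpha(d\,;\delta)$ consists of the entire functions of type at most $\delta$ whose restriction to $\R^d$ lies in $L^2(|x|^{2\alpha+2-d}\,\d x)$.

\smallskip
\noindent{\it Extremal Problem 1} (EP1): Given $\alpha>\beta>-1$, determine
\[
(\mathbb{EP}1)(\alpha,\beta\,;d\,;\delta):=\inf_{0\ne F\in\mc H_\alpha(d;\delta)}\frac{\int_{\R^d}|F(x)|^2\,|x|^{2\alpha+2-d}\,\d x}{\int_{\R^d}|F(x)|^2\,|x|^{2\beta+2-d}\,\d x}.
\]
Throughout the paper we put
\[
s:=\alpha-\beta,\qquad a:=\frac{\beta+1}{2},\qquad \Lambda=\Lambda(\alpha,\beta):=(\mathbb{EP}1)(\alpha,\beta\,;1\,;1).
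\]
We shall use three facts from \cite[Theorems 2 and 3, Proposition 16]{C+}: one has $(\mathbb{EP}1)(\alpha,\beta\,;d\,;\delta)=\delta^{-2s}\Lambda$; a radial extremizer exists; and in dimension one all extremizers are even.

Theorem 6 of \cite{C+} gives $\Lambda$ when $s\in\N$, through a determinant of order $\lfloor s/2\rfloor$. In particular $\Lambda(\beta+1,\beta)=j_{\beta,1}^2$, where $j_{\beta,1}$ is the first positive zero of $J_\beta$. For general parameters, Theorem 5 of \cite{C+} states that
\begin{equation}\label{old}
\log\Lambda=2s\log(\alpha+2)+\log\frac{\beta+1}{\alpha+1}+O\left(\frac{s(\alpha+2)}{\alpha+1}\,\log\frac{2(\alpha+1)(s+1)}{s(\alpha+2)}\right).
\end{equation}
This determines $\Lambda$ up to a factor that is exponential in $s$.

\subsection{Main results}

\subsubsection{Part I: Uniqueness}

\begin{theorem}[Uniqueness]\label{Thm_unique}
For all $\alpha>\beta>-1$, $d\in\N$ and $\delta>0$, the extremizer of {\rm(EP1)} is unique up to a scalar factor. In particular, every extremizer is radial. When $d=1$, all of its zeros are real.
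\end{theorem}

The argument is given in Section \ref{Sec_unique}. It applies to any de Branges space, and shows that the space of extremizers described in \cite[Theorem 26]{C+} is always one-dimensional.

\subsubsection{Part II: Asymptotics}
Our formula involves a function of one variable. For $\tau>0$, let $e^{-\Psi(\tau)}$ be the largest eigenvalue of the integral operator on $L^2(0,\infty)$ with kernel
\begin{equation}\label{kernel}
\frac{1}{\sqrt{4\pi\tau}}\,\exp\Big(-\frac{(x-y)^2}{4\tau}-\frac{x+y}{2}\Big).
\end{equation}
Let $-\ai=-2.33810\ldots$ be the first zero of the Airy function.

\begin{theorem}[Asymptotics]\label{Thm_asymp}
For $\alpha>\beta>-1$, set
\[
\tau:=\frac{s^3}{a+s}\cdot\frac{\Gamma(a)^2}{\Gamma(a+\frac12)^2}.
\]
Then, with an absolute implied constant,
\begin{equation}\label{main}
\log\Lambda=2s\log2+2\log\frac{\Gamma(a+s)}{\Gamma(a)}+\Psi(\tau)+O\left(\min\Big\{\frac{s}{\alpha+1},\ \frac{1}{(\alpha+1)^{2/3}}\Big\}\right).
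\end{equation}
Along the curve $s=a^{2/3}$, $a\to\infty$, the remainder has exact order $\alpha^{-2/3}$. The function $\Psi$ is non-decreasing and satisfies
\begin{equation}\label{Psi_asymp}
\Psi(\tau)=\ai\,\tau^{1/3}+O(\tau^{1/2})\quad(\tau\le1),\qquad \Psi(\tau)=\tfrac12\log(4\pi\tau)+O(\tau^{-1})\quad(\tau\ge1).
\end{equation}
\end{theorem}

The error term in \eqref{main} is bounded, so that
\[
\Lambda\asymp4^s\,\frac{\Gamma(a+s)^2}{\Gamma(a)^2}\,\sqrt{1+\tau}
\]
in the entire range, with absolute constants. As $\alpha\to\infty$, formula \eqref{main} gives $\Lambda$ up to a factor $1+O(\alpha^{-2/3})$, however $\beta$ behaves. The next bounds complement it.

\begin{proposition}[Explicit bounds]\label{Prop_explicit}
Let $\alpha>\beta>-1$.
\begin{itemize}
\item[(i)] If $L:=4^s\,\Gamma(s+1)\Gamma(\alpha+1)/\Gamma(\beta+1)$, then $0\le\log(\Lambda/L)\le\frac{\pi^2}{6}\,s(\beta+1)$.
\item[(ii)] If $s>\frac32$, then $T\le\Lambda\le(1+\vartheta)\,T$, where
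\[
T:=\frac{4^s\,s\,\Gamma(s)^2\,\Gamma(\beta+2s)}{\Gamma(\beta+1)\,\Gamma(2s-1)}\qquad\text{and}\qquad\vartheta:=\frac{a(a+s-1)}{s^2(2s-3)}.
\]
\end{itemize}
\end{proposition}

Suppose that $(\alpha,\beta)$ leaves every compact subset of the region $\alpha>\beta>-1$. Along a subsequence, either $\alpha\to\infty$ or $s(\beta+1)\to0$. Hence Theorem \ref{Thm_asymp} and part (i) provide an asymptotic equivalent of $\Lambda$ in every limiting regime. Part (ii) shows that $\Lambda\sim T$ when $\alpha\to\infty$ and $s/\alpha^{2/3}\to\infty$. For small $s$ we have the following.

\begin{corollary}\label{Cor_Airy}
Uniformly for $\beta\ge1$ and $0<s\le\beta/2$,
\[
\Lambda^{1/(2s)}=\beta+2^{-1/3}\,\ai\,\beta^{1/3}+O(1+s).
\]
\end{corollary}

\noindent{\sc Remark:} Part (i) extends known bounds for the ball in $\R^d$, which is the case $\beta=\frac d2-1$; see Ba\~nuelos and Kulczycki \cite{BK} for $s\le1$ and Buoso and Freitas \cite{BF} for $s\in\N$. Its upper bound comes from the test function used in \cite{C+}. For $\beta=-\frac12$ and integers $s\to\infty$, the relation $\Lambda\sim T$ is due to B\"ottcher and Widom \cite{BW}; see also Kalyabin \cite{Ka}. The kernel \eqref{kernel} is the transfer operator of an area-tilted Gaussian random walk above a wall, and the appearance of the Airy function in such models is familiar \cite{ISV}. We use no result from that theory.

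\subsubsection{Part III: Sharp constants}
Let $M=(M_{mn})_{m,n\ge0}$ be the matrix
\begin{equation}\label{matrix}
M_{mn}:=\frac{(1-s)_m}{m!\,\Gamma(s)}\cdot\frac{1}{s+n-m}\cdot\gamma_n,\qquad\gamma_n:=\frac{\Gamma(\beta+1+n)}{\Gamma(\alpha+1+n)}.
\end{equation}
When $s\in\N$ and $m=n+s$, the singularity in $s$ is removable and the entry is defined by continuity. Let $M_N$ be the section $0\le m,n\le N$, let $p$ be the least integer larger than $1/(2s)$, and put
\begin{equation}\label{Ddef}
D(z):=\lim_{N\to\infty}\det(\Id-zM_N)\,\exp\Big(\sum_{j=1}^{p-1}\frac{z^j}{j}\,{\rm tr}\,M_N^j\Big).
\end{equation}
The exponential factor is absent when $s>\frac12$.

\begin{theorem}[Sharp constants]\label{Thm_sharp}
Let $\alpha>\beta>-1$ be real.
\begin{itemize}
\item[(i)] The function $D$ is entire and all of its zeros are positive. Its smallest zero $z_0$ is simple, and
\[
\Lambda(\alpha,\beta)=4^s z_0 .
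\]
\item[(ii)] If $s\notin\N$, then
\begin{equation}\label{series}
\det(\Id-zM_N)=\sum_{S\subset\{0,\ldots,N\}}\Big(\frac{-z}{\Gamma(s+1)}\Big)^{|S|}\prod_{n\in S}\frac{(1-s)_n\,\gamma_n}{n!}\prod_{\substack{m,n\in S\\ m<n}}\frac{(n-m)^2}{(n-m)^2-s^2}.
\end{equation}
If also $s>\frac12$, then $D(z)$ is the same sum taken over all finite sets $S$ of non-negative integers, and this series converges absolutely.
\item[(iii)] The kernel of $\Id-z_0M$ in $\ell^2$ is spanned by a single vector $(u_n)$, and the extremizer for $d=\delta=1$ is
\[
f(z)=\sum_{k=0}^\infty\frac{(-z^2/4)^k}{k!\,\Gamma(\beta+1+k)}\ \sum_{n=0}^\infty\frac{u_n}{\beta+1+k+n}.
\]
For general $d$ and $\delta$ it is $f\big(\delta(z_1^2+\dots+z_d^2)^{1/2}\big)$.
\end{itemize}
\end{theorem}

As in \cite{C+}, the constant is the first root of an explicit determinant equation. The determinant now has infinite order, and we do not claim that it reduces to classical special functions when $s\notin\N$. For $s=1$ one finds $D(\lambda^2/4)=\Gamma(\beta+1)(\lambda/2)^{-\beta}J_\beta(\lambda)$. Corollary \ref{Cor_sample} is the case $(\alpha,\beta)=(1,-\frac12)$.

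The number $\Lambda(\frac d2-1+s,\frac d2-1)$ is the first Dirichlet eigenvalue of $(-\Delta)^s$ on the unit ball of $\R^d$. For $s\le1$, Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} gave a numerical scheme for two-sided bounds on this eigenvalue, based on Jacobi polynomials. Zhang \cite{Z} recently obtained fine asymptotics for the high eigenvalues on the interval. We have not found \eqref{series} in the literature. As an illustration, for $(\alpha,\beta)=(0,-\frac12)$ the section $M_1=\big(\begin{smallmatrix}2&1/3\\-1&1/2\end{smallmatrix}\big)$ already gives $1.1569\ldots$, while the known value is $1.15777\ldots$ \cite{KKMS}.

\subsection{Application 1: polyharmonic eigenvalues of the ball}
For integers $1\le k\le m$, let $\lambda_1^{(m,k)}$ be the first eigenvalue of the problem $(-\Delta)^mu=\lambda(-\Delta)^{m-k}u$, $u\in H_0^m(B)$, where $B$ is the unit ball of $\R^d$. The Fourier transform turns its Rayleigh quotient into (EP1), with $\alpha=m-1+\frac d2$ and $s=k$; see \cite[Corollaries 7 and 8]{C+}. Theorem \ref{Thm_unique}, Proposition \ref{Prop_explicit} (ii) and Stirling's formula give the following.

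\begin{corollary}
The eigenvalue $\lambda_1^{(m,k)}$ is simple, and its eigenfunction is radial. For fixed $d\ge1$ and $h\ge0$, as $m\to\infty$,
\[
\lambda_1^{(m,m-h)}=\frac{2\pi}{\Gamma(h+\frac d2)}\Big(\frac{2m}{e}\Big)^{2m}(2m)^{\frac d2-h}\,\big(1+O_{d,h}(m^{-1})\big).
\]
\end{corollary}

Simplicity for $k<m$ is stated as an open problem by Buoso and Freitas \cite{BF}. For $h=0$, their upper and lower bounds differ asymptotically by the factor $2^{d/2}$. For $h>0$, the corollary confirms on the ball the order of growth that they anticipated. Theorem \ref{Thm_asymp} allows $m$, $k$ and $d$ to vary simultaneously.

\subsection{Application 2: the monotone one-delta problem}
Let $(\mathbb{EP}2)^*(d)$ be the infimum of $\int_{\R^d}F$ over the entire functions of type at most $2$ with $F\ge0$ on $\R^d$ and $F(0)\ge1$. Let $(\mathbb{EP}2)(d)$ be the same infimum over those $F$ that are also radial and non-increasing. By Holt and Vaaler \cite{HV} and by \cite[Theorem 9]{C+}, respectively,
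\[
(\mathbb{EP}2)^*(d)=d\,2^{d-1}\pi^{d/2}\,\Gamma(\tfrac d2)\qquad\text{and}\qquad(\mathbb{EP}2)(d)=\frac{2\pi^{d/2}}{d\,\Gamma(\frac d2)}\,\Lambda(\tfrac d2,0).
\]
Theorem \ref{Thm_sharp} therefore gives $(\mathbb{EP}2)(d)$ in odd dimensions, which were left open in \cite{C+}; see \cite{CDQS} for bounds when $d=1$. The estimate \eqref{old} shows that the ratio of the two constants is $e^{O(d)}$. Proposition \ref{Prop_explicit} (ii) shows that it tends to $2$.

\begin{corollary}
For $d\ge4$,
\[
2\Big(1-\frac1d\Big)\le\frac{(\mathbb{EP}2)(d)}{(\mathbb{EP}2)^*(d)}\le2\Big(1-\frac1d\Big)\Big(1+\frac{d-1}{d^2(d-3)}\Big).
\]
\end{corollary}

\subsection{Notation}
We write $L^2_\nu=L^2((0,1),t^\nu\,\d t)$ and $\widehat\psi(\xi)=\int_\R e^{-ix\xi}\psi(x)\,\d x$. The constants implied by $O$, $\lesssim$ and $\asymp$ are absolute unless a subscript indicates otherwise.

\section{Preliminaries}

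\subsection{The Hankel transform}
For $\nu>-1$ and $v\in L^2_\nu$, define
\[
\kappa_\nu(z,t):=2^{-\nu-1}\sum_{n=0}^\infty\frac{(-z^2t/4)^n}{n!\,\Gamma(\nu+1+n)},\qquad(H_\nu v)(z):=\int_0^1v(t)\,\kappa_\nu(z,t)\,t^\nu\,\d t .
\]
The next lemma is the classical Paley-Wiener theorem for the Hankel transform. We recall its short proof.

\begin{lemma}\label{Lem_Hankel}
The map $H_\nu$ is unitary from $L^2_\nu$ onto the subspace of even functions in $\mc H_\nu(1\,;1)$.
\end{lemma}

\begin{proof}
Put $A(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z)$ and $B=-A'$. By \cite[Lemma 16]{HV} (see also \cite[\S2.2]{C+}), the reproducing kernel of $\mc H_\nu(1\,;1)$ at a real point $w$ is
\[
\frac{2^{-2\nu-1}}{\Gamma(\nu+1)^2}\cdot\frac{B(z)A(w)-A(z)B(w)}{z-w}.
\]
Its even part reproduces the even subspace. By Lommel's integral, this even part is
\[
\frac{2^{-2\nu-1}}{\Gamma(\nu+1)^2}\cdot\frac{zB(z)A(w)-wA(z)B(w)}{z^2-w^2}=\int_0^1\kappa_\nu(z,t)\,\kappa_\nu(w,t)\,t^\nu\,\d t .
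\]
Thus $H_\nu$ sends the functions $\kappa_\nu(w,\cdot)$ to the even kernels and preserves their inner products. The even kernels span a dense subspace of the even functions. The functions $\kappa_\nu(w,\cdot)$ span a dense subspace of $L^2_\nu$, since their closed span contains all polynomials.
\end{proof}

\subsection{Fractional integration}
Define
\[
(\I v)(t):=\frac1{\Gamma(s)}\int_t^1(y-t)^{s-1}v(y)\,\d y .
\]
The next lemma rests on Sonine's integral, a standard tool in the theory of Erd\'elyi-Kober operators. The norms of weighted operators of this kind, and their relation to Bessel zeros, were studied by B\"ottcher and D\"orfler \cite{BD} in connection with Markov inequalities.

\begin{lemma}\label{Lem_I}
The operator $\I:L^2_\alpha\to L^2_\beta$ satisfies
\begin{equation}\label{Schur}
\|\I\|^2\le\frac{\gamma_0}{\Gamma(s+1)},\qquad\I^*t^n=\gamma_nt^n,\qquad H_\beta\,\I=2^sH_\alpha .
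\end{equation}
Moreover $\Lambda=4^s\,\|\I\|^{-2}$, the norm of $\I$ is attained, and the extremizers for $d=\delta=1$ are the functions $H_\alpha v$ with $v\neq0$ and $\|\I v\|=\|\I\|\,\|v\|$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the formal adjoint of $\I$ is
\[
(\I^*u)(y)=\frac1{\Gamma(s)}\int_0^1u(xy)\,x^\beta(1-x)^{s-1}\,\d x ,
\]
and it maps $t^n$ to $\gamma_nt^n$. Since $\I1=(1-t)^s/\Gamma(s+1)$, the Cauchy-Schwarz inequality gives $|\I v|^2\le\I(|v|^2)/\Gamma(s+1)$. Integrating against $t^\beta\,\d t$ proves the norm bound.

Termwise, $\I^*\kappa_\beta(z,\cdot)=2^s\kappa_\alpha(z,\cdot)$, whence $H_\beta\I=2^sH_\alpha$. By Lemma \ref{Lem_Hankel}, the quotient in (EP1) at $f=H_\alpha v$ equals $4^s\|v\|^2/\|\I v\|^2$. The remaining claims follow because extremizers exist and are even.
\end{proof}

\section{Uniqueness: proof of Theorem \ref{Thm_unique}}\label{Sec_unique}

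\subsection{Dimension one}
We use the classical device of reflecting a non-real zero.

\begin{lemma}\label{Lem_flip}
Let $\mu$ be an absolutely continuous measure on $\R$ with density positive almost everywhere. Let $\mc H\subset L^2(\mu)$ be a linear space of entire functions with the following property: if $f\in\mc H$ vanishes at $w\notin\R$, then $f(z)(z-\overline w)/(z-w)$ belongs to $\mc H$. For any $s>0$, the minimizers of $\int|x|^{2s}|f|^2\,\d\mu\big/\int|f|^2\,\d\mu$ in $\mc H$ have only real zeros, and any two of them are proportional.
\end{lemma}

\begin{proof}
Let $\lambda^{2s}<\infty$ be the minimum. The Hermitian form
\[
Q(f)=\int_\R(|x|^{2s}-\lambda^{2s})\,|f(x)|^2\,\d\mu(x)
\]
is non-negative on $\mc H\cap L^2(|x|^{2s}\d\mu)$, so its null vectors form a linear space $\mc N$. Suppose that $0\ne f\in\mc N$ vanishes at $w\notin\R$, and write $f=(z-w)h$. The function $(z-\overline w)h$ lies in $\mc H$ and has the same modulus as $f$ on $\R$, so it lies in $\mc N$. Taking linear combinations, we get $h\in\mc N$ and $zh\in\mc N$. Hence
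\[
0=Q(zh)-\lambda^2Q(h)=\int_\R(|x|^{2s}-\lambda^{2s})(x^2-\lambda^2)\,|h(x)|^2\,\d\mu(x).
\]
This is impossible, since the integrand is positive almost everywhere. Finally, if $\dim\mc N\ge2$, then some non-zero element of $\mc N$ vanishes at $i$, which we have just excluded.
\end{proof}

The lemma applies to every de Branges space $\mc H(E)$, with $\d\mu=|E|^{-2}\d x$. It also applies to $\mc H_\beta(1\,;1)$, with $\d\mu=|x|^{2\beta+1}\d x$, and this proves Theorem \ref{Thm_unique} for $d=1$. Let $f=H_\alpha v$ be the extremizer. Since $|\I v|\le\I|v|$, we may take $v\ge0$, and then $f(0)>0$.

\subsection{Higher dimensions}
By dilation, assume that $\delta=1$. Let $F\in\mc H_\alpha(d\,;1)$ be an extremizer, and put $f_\theta(z)=F(z\theta)$ for $\theta\in\mathbb S^{d-1}$. Each $f_\theta$ has type at most $1$, and
\[
\int_{\R^d}|F(x)|^2|x|^{2\nu+2-d}\,\d x=\frac12\int_{\mathbb S^{d-1}}\int_\R|f_\theta(t)|^2\,|t|^{2\nu+1}\,\d t\,\d\theta\qquad(\nu=\alpha,\beta).
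\]
So $f_\theta\in\mc H_\alpha(1\,;1)$ and $Q(f_\theta)\ge0$ for almost every $\theta$. The sharp constant does not depend on $d$, so $\int Q(f_\theta)\,\d\theta=0$. Therefore $f_\theta$ is a multiple of $f$ for almost every $\theta$, and evaluation at the origin gives $f_\theta=F(0)f/f(0)$. By continuity, $F(x)=F(0)f(|x|)/f(0)$ on $\R^d$. This determines the entire function $F$ up to the factor $F(0)$. \qed

\section{Asymptotics: proof of Theorem \ref{Thm_asymp}}

We transfer the problem to a half-line, where the parameters enter only through a Fourier multiplier, and then compare this multiplier with a Gaussian.

\subsection{A model problem on the half-line}
Call $\psi\in L^2(\R)$ \emph{admissible} if it vanishes on $(-\infty,0)$ and $\int e^x|\psi|^2\,\d x=1$. Such a function satisfies $\|\psi\|_2\le1$ and $|\widehat\psi|\le\|\psi\|_1\le1$. For a real function $\phi$ set
\[
\langle\phi\rangle_\psi:=\frac1{2\pi}\int_\R\phi(\xi)\,|\widehat\psi(\xi)|^2\,\d\xi,\qquad\rho(\phi):=\sup_{\psi\text{ admissible}}\langle\phi\rangle_\psi .
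\]
By \eqref{kernel}, $\Psi(\tau)=-\log\rho(e^{-\tau\xi^2})$.

\begin{lemma}\label{Lem_half}
We have
\[
\Lambda=4^s\,\frac{\Gamma(a+s)^2}{\Gamma(a)^2}\cdot\frac1{\rho(\varphi)},\qquad\text{where}\qquad\varphi(\xi):=\left|\frac{\Gamma(a+is\xi)\,\Gamma(a+s)}{\Gamma(a+s+is\xi)\,\Gamma(a)}\right|^2 .
\]
The supremum defining $\rho(\varphi)$ is attained.
\end{lemma}

\begin{proof}
Put $t=e^{-x/s}$. For $x>0$, let $\psi(x)=s^{-1/2}e^{-x/2}\,t^{(\alpha+1)/2}v(t)$ and $U(x)=s^{-1/2}\,t^a(\I v)(t)$, and extend both by zero. Then $\int e^x|\psi|^2=\|v\|^2_{L^2_\alpha}$ and $\|U\|_2=\|\I v\|_{L^2_\beta}$. Since $(\alpha+1)/2=a+s/2$, a change of variables gives $U=k*\psi$, where
\begin{equation}\label{kdef}
k(x)=\frac{e^{-ax/s}(1-e^{-x/s})^{s-1}}{s\,\Gamma(s)}\,{\bf 1}_{x>0},\qquad\widehat k(\xi)=\frac{\Gamma(a+is\xi)}{\Gamma(a+s+is\xi)}.
\end{equation}
Now apply Plancherel's theorem and Lemma \ref{Lem_I}.
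\end{proof}

\begin{lemma}\label{Lem_rho}
Let $\phi,\phi_1,\phi_2$ be non-negative and bounded.
\begin{itemize}
\item[(i)] $\rho(\phi_1)\le\rho(\phi_2)+\frac1{2\pi}\|\phi_1-\phi_2\|_1$.
\item[(ii)] If $N(\phi)=\frac1{2\pi}\int\phi$ and $\vartheta(\phi)=\int\xi^2\phi\big/\int\phi$ are finite, then $N(\phi)/(1+\vartheta(\phi))\le\rho(\phi)\le N(\phi)$. In particular,
\begin{equation}\label{Psi_large}
0\le\Psi(\tau)-\tfrac12\log(4\pi\tau)\le\log\big(1+\tfrac1{2\tau}\big).
\end{equation}
\item[(iii)] $0\le\Psi(\tau)\le11\,\tau^{1/3}$ for all $\tau>0$.
\item[(iv)] $0\le\Psi(\tau'')-\Psi(\tau')\le(1-\tau'/\tau'')\,\Psi(\tau'')$ for $0<\tau'\le\tau''$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the upper bound in (ii) follow from $|\widehat\psi|\le1$. For the lower bound in (ii), take $\psi=e^{-x}{\bf 1}_{x>0}$, so that $|\widehat\psi|^2=1/(1+\xi^2)$, and use Jensen's inequality.

For (iii), take $\psi=\sin(\pi x/R)\,{\bf 1}_{[0,R]}$ with $R=\tau^{1/3}$. Then $\int e^x\psi^2\le e^R\|\psi\|_2^2$, and Jensen's inequality gives $\langle e^{-\tau\xi^2}\rangle_\psi\ge e^{-\tau\pi^2/R^2}\|\psi\|_2^2$. Hence $\Psi(\tau)\le(1+\pi^2)\tau^{1/3}$.

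For (iv), monotonicity is clear. H\"older's inequality and $\|\psi\|_2\le1$ give $\rho(\phi^\theta)\le\rho(\phi)^\theta$ for $0<\theta\le1$, and so $\Psi(\theta\tau'')\ge\theta\Psi(\tau'')$.
\end{proof}

\subsection{Explicit bounds: proof of Proposition \ref{Prop_explicit}}
The inequality $\Lambda\ge L$ follows from \eqref{Schur}. The test function $v=1$ gives
\[
\frac\Lambda L\le\frac{\Gamma(s+1)\,\Gamma(\beta+2s+2)}{\Gamma(2s+1)\,\Gamma(\beta+s+2)}=\exp\int_0^{\beta+1}\!\!\int_s^{2s}(\log\Gamma)''(1+x+y)\,\d y\,\d x .
\]
Since $(\log\Gamma)''\le\pi^2/6$ on $[1,\infty)$, this proves (i).

Let $s>\frac32$, so that the function $k$ in \eqref{kdef} belongs to $H^1(\R)$. By Plancherel's theorem,
\begin{equation}\label{Nphi}
N(\varphi)=\frac{\Gamma(a+s)^2}{\Gamma(a)^2}\,\|k\|_2^2,\qquad\|k\|_2^2=\frac{\Gamma(2a)\,\Gamma(2s-1)}{s\,\Gamma(s)^2\,\Gamma(2a+2s-1)},\qquad\vartheta(\varphi)=\frac{\|k'\|_2^2}{\|k\|_2^2}.
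\end{equation}
In the variable $t=e^{-x/s}$ we have $sk'/k=-a+(s-1)t/(1-t)$, and $k^2\,\d x/\|k\|_2^2$ is the Beta distribution with parameters $2a$ and $2s-1$. The first two moments of $t/(1-t)$ under this distribution are $\frac{2a}{2s-2}$ and $\frac{2a(2a+1)}{(2s-2)(2s-3)}$. Thus
\[
s^2\,\vartheta(\varphi)=-a^2+\frac{a(2a+1)(s-1)}{2s-3}=\frac{a(a+s-1)}{2s-3},
\]
that is, $\vartheta(\varphi)=\vartheta$. Since $T=4^s/\|k\|_2^2$, part (ii) follows from Lemmas \ref{Lem_half} and \ref{Lem_rho} (ii). \qed

\subsection{Estimates for the multiplier}
Put
\[
\ell:=-\log\varphi,\qquad c:=\frac sa,\qquad\tau_0:=s^2\sum_{n\ge0}\Big(\frac1{(a+n)^2}-\frac1{(a+s+n)^2}\Big),\qquad\tau_*:=\frac{s^3}{a(a+s)}.
\]

\begin{lemma}
For all $a,s>0$ and $\xi\in\R$ we have
\begin{gather}
\frac{\tau_0\xi^2}{1+c^2\xi^2}\le\ell(\xi)\le\tau_0\xi^2,\label{l1}\\
\ell(\xi)\ge s\log\Big(1+\frac{s^2\xi^2}{(a+s)^2}\Big),\label{l2}\\
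\tau_*\le\tau_0\le\Big(1+\frac2a\Big)\tau_*,\qquad\tau_*\le\tau\le\Big(1+\frac1{2a}\Big)\tau_*.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta=s\xi$ and $\chi(y)=\log(1+\eta^2/y^2)$. The product formula $|\Gamma(y)/\Gamma(y+i\eta)|^2=\prod_{n\ge0}(1+\eta^2/(y+n)^2)$ gives
\begin{equation}\label{lsum}
\ell(\xi)=\sum_{n\ge0}\big(\chi(a+n)-\chi(a+s+n)\big)=\sum_{n\ge0}\int_{a+n}^{a+n+s}\frac{2\eta^2}{y^3}\cdot\frac{\d y}{1+\eta^2/y^2}.
\end{equation}
Omitting the denominator $1+\eta^2/y^2$ produces $\tau_0\xi^2$. Since $y\ge a$, we get \eqref{l1}.

The function $\chi$ is convex and decreasing, so $\chi(y)-\chi(y+s)$ is decreasing. Comparing the first sum in \eqref{lsum} with an integral gives $\ell\ge\int_a^{a+s}\chi\ge s\chi(a+s)$, which is \eqref{l2}.

Similarly, the sum defining $\tau_0$ is at least the corresponding integral $s/(a(a+s))$. It exceeds this integral by at most its first term, which is at most $2s/(a^2(a+s))$. The bounds for $\tau$ follow from $a^2/(a+\frac12)\le\Gamma(a+\frac12)^2/\Gamma(a)^2\le a$, a consequence of the log-convexity of $\Gamma$.
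\end{proof}

From now on we write
\[
q:=\tau_0\xi^2,\qquad g:=e^{-q},\qquad\rho:=\rho(\varphi),\qquad\rho_0:=\rho(g)=e^{-\Psi(\tau_0)}.
\]
By \eqref{l1} we have $g\le\varphi\le1$, and so
\begin{equation}\label{sandwich}
0\le-\log\rho\le\Psi(\tau_0).
\end{equation}
By Lemma \ref{Lem_half}, the remainder in \eqref{main} is $\mc R:=-\log\rho-\Psi(\tau)$. Note that $\alpha+1=2a+s$. We fix a large absolute constant $A$, as required in Cases II and III below.

\subsection{Case I: $\alpha\le A$}
Here it suffices to prove that $\mc R=O(s/(\alpha+1))$.

If $s\le a$, then $\tau,\tau_0\lesssim s^3/a^3$ by \eqref{l3}. So \eqref{sandwich} and Lemma \ref{Lem_rho} (iii) give $\mc R=O(s/a)$, as required.

If $s\ge a$, we need $\mc R=O(1)$. As $a$ and $s$ are bounded, $\tau\asymp s^2/a^2\ge1$, and \eqref{Psi_large} gives $\Psi(\tau)=\log(s/a)+O(1)$. Also $\Gamma(a+s)/\Gamma(a)\asymp a/s$, and Proposition \ref{Prop_explicit} (i) gives $\Lambda\asymp L\asymp a/s$. Hence $-\log\rho=\log(s/a)+O(1)$ by Lemma \ref{Lem_half}.

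\subsection{Case II: $\alpha\ge A$ and $s\ge a$}
Now $s\asymp\alpha$ is large, $\vartheta\lesssim1/s$, and $\tau\ge\tau_*\ge s/2$. The duplication formula, applied three times in \eqref{Nphi}, gives
\[
N(\varphi)=\frac1{2\sqrt\pi\,s}\cdot\frac{\Gamma(a+\frac12)}{\Gamma(a)}\cdot\frac{\Gamma(s-\frac12)}{\Gamma(s)}\cdot\frac{\Gamma(a+s)}{\Gamma(a+s-\frac12)}=\frac{1+O(1/s)}{\sqrt{4\pi\tau}}.
\]
By Lemma \ref{Lem_rho} (ii), both $-\log\rho$ and $\Psi(\tau)$ equal $\frac12\log(4\pi\tau)+O(1/s)$. Therefore $\mc R=O(1/\alpha)$, which is more than we need.

\subsection{Case III: $\alpha\ge A$ and $s\le a$}
Now $a\asymp\alpha$ is large, and we must prove that $\mc R=O(\min\{s/a,\,a^{-2/3}\})$. By \eqref{l3},
\begin{equation}\label{tau0}
\frac{s^3}{2a^2}\le\tau_0\le\frac{2s^3}{a^2},\qquad\text{and hence}\qquad\frac q{2s}\le c^2\xi^2\le\frac{2q}s .
\end{equation}
Lemma \ref{Lem_rho} (iii), (iv) and \eqref{l3} yield
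\begin{equation}\label{tautau0}
|\Psi(\tau)-\Psi(\tau_0)|\lesssim a^{-1}\tau_0^{1/3}\lesssim sa^{-5/3}\le\min\{s/a,\,a^{-2/3}\}.
\end{equation}
Since $\rho\ge\rho_0$, it remains to show that
\begin{equation}\label{goal}
\rho\le\rho_0\big(1+O(\min\{s/a,\,a^{-2/3}\})\big).
\end{equation}

We record three estimates. First, \eqref{sandwich} and Lemma \ref{Lem_rho} (iii) give
\begin{equation}\label{eps}
\varepsilon:=1-\rho\le1-\rho_0\le\Psi(\tau_0)\lesssim sa^{-2/3}.
\end{equation}
Next, \eqref{l1} gives $q-\ell\le c^2\xi^2\ell$, and therefore
\begin{equation}\label{diff1}
0\le\varphi-g=\varphi\,(1-e^{-(q-\ell)})\le c^2\xi^2\,\ell\,\varphi .
\end{equation}
Finally, if $s\ge3$, then \eqref{l2} and \eqref{tau0} give $\varphi\le(1+q/(8s))^{-s}\le(1+q/24)^{-3}$. With \eqref{diff1} this yields
\begin{equation}\label{diff2}
\varphi-g\le\frac2s\cdot\frac{q^2}{(1+q/24)^{3}}\qquad(s\ge3).
\end{equation}

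\subsubsection{The range $a^{2/3}\le s\le a$}
Here $\tau_0\ge\frac12$, so $\rho_0\gtrsim\tau_0^{-1/2}$ by \eqref{Psi_large}. Integrating \eqref{diff2} gives $\|\varphi-g\|_1\lesssim s^{-1}\tau_0^{-1/2}$. By Lemma \ref{Lem_rho} (i), $\rho\le\rho_0(1+O(1/s))$, which implies \eqref{goal}.

\subsubsection{The range $a^{1/3}\le s\le a^{2/3}$}
Here $\tau_0\le2$, so $\rho_0\gtrsim1$. We have
\[
\frac{q^2}{(1+q/24)^{3}}\lesssim\min\{q,1\}\lesssim1-(1+q/24)^{-3}\le1-\varphi .
\]
So \eqref{diff2} gives $\varphi\le g+Cs^{-1}(1-\varphi)$ with an absolute constant $C$. Test this inequality on an admissible $\psi$ with $\langle\varphi\rangle_\psi=\rho$. Since $\langle1-\varphi\rangle_\psi=\|\psi\|_2^2-\rho\le\varepsilon$, we obtain from \eqref{eps} that
\[
\rho\le\rho_0+C\varepsilon/s\le\rho_0+O(a^{-2/3}).
\]
This implies \eqref{goal}.

\subsubsection{The range $0<s\le a^{1/3}$}
A direct comparison of the multipliers loses too much here, so we first smooth the maximizer. Put $b=\sqrt2\,c$. By \eqref{eps}, if $A$ is large enough, then
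\[
b\le\tfrac12,\qquad\varepsilon\le\tfrac14,\qquad8\varepsilon/s\le\tfrac12,\qquad\rho_0\ge\tfrac12 .
\]
Let $\psi$ be admissible with $\langle\varphi\rangle_\psi=\rho$, and define
\[
w(x):=\frac1b\int_{-\infty}^xe^{-(x-y)/b}\,\psi(y)\,\d y .
\]
Then $w$ vanishes on $(-\infty,0]$, $\psi=w+bw'$, and $|\widehat\psi|^2=(1+b^2\xi^2)|\widehat w|^2$. Since $1/b>\frac12$, Young's inequality shows that $e^{x/2}w\in H^1(\R)$. We have $|\psi|^2\ge|w|^2+b\,(|w|^2)'$, and an integration by parts gives
\[
\int_0^\infty(e^x-1)|\psi|^2\,\d x\ge(1-b)\int_0^\infty e^x|w|^2\,\d x-\|w\|_2^2 .
\]
Insert this in the identity $0=\rho\int(e^x-1)|\psi|^2\,\d x+\langle\rho-\varphi\rangle_\psi$. The result is
\begin{equation}\label{smooth}
\rho\,(1-b)\int_0^\infty e^x|w|^2\,\d x\le\langle\widetilde\varphi\rangle_w,\qquad\text{where}\qquad\widetilde\varphi:=\varphi-b^2\xi^2(\rho-\varphi).
\end{equation}

We claim that $\widetilde\varphi\le g+32\varepsilon^2/s$. Since $\ell e^{-\ell}\le1-e^{-\ell}$, inequality \eqref{diff1} gives $\varphi-g\le c^2\xi^2(1-\varphi)$. Therefore
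\[
\widetilde\varphi-g\le c^2\xi^2(1-\varphi)-2c^2\xi^2(1-\varphi-\varepsilon)=c^2\xi^2\big(2\varepsilon-(1-\varphi)\big).
\]
The right-hand side can be positive only where $1-e^{-\ell}<2\varepsilon\le\frac12$, and there $\ell\le4\varepsilon$. At such points, \eqref{tau0} and \eqref{l1} give
\[
\frac{c^2\xi^2}{1+c^2\xi^2}\le\frac{2\ell}s\le\frac{8\varepsilon}s\le\frac12,
\]
so that $c^2\xi^2\le16\varepsilon/s$. The claim follows.

A multiple of $w$ is admissible, so \eqref{smooth}, the claim and \eqref{eps} yield
\[
\rho\,(1-\sqrt2\,s/a)\le\rho_0+32\varepsilon^2/s\le\rho_0+O(sa^{-4/3}).
\]
This proves \eqref{goal} in the last range, and completes the proof of \eqref{main}.

\subsection{Optimality of the exponent}
Let $s=a^{2/3}$ with $a$ large, so that $\frac12\le\tau_0\le2$. For $|\xi|\le1$, we use \eqref{lsum} and keep only the terms with $n\le a$, for which $y\le3a$:
\[
q-\ell=\sum_{n\ge0}\int_{a+n}^{a+n+s}\frac{2\eta^4}{y^3(y^2+\eta^2)}\,\d y\gtrsim\frac{s^5\xi^4}{a^4}=a^{-2/3}\xi^4 .
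\]
Hence $\varphi-g\ge g\,(q-\ell)\gtrsim a^{-2/3}\xi^4$ on $[-1,1]$.

The kernel \eqref{kernel} is positive and square integrable, so there is an admissible $\psi\ge0$ with $\langle g\rangle_\psi=\rho_0$. From $1\lesssim\rho_0\le N(g)\,\widehat\psi(0)^2$ we get $\widehat\psi(0)\gtrsim1$. Also $|\widehat\psi\,'|\le\int x\psi\,\d x\le\sqrt2$. Thus $|\widehat\psi|\gtrsim1$ on a fixed neighbourhood of the origin, and
\[
\rho-\rho_0\ge\langle\varphi-g\rangle_\psi\gtrsim a^{-2/3}.
\]
On this curve, \eqref{tautau0} gives $\Psi(\tau)-\Psi(\tau_0)=O(1/a)$. We conclude that $-\mc R\gtrsim a^{-2/3}$ for large $a$.

\subsection{The function $\Psi$, and proof of Corollary \ref{Cor_Airy}}
The second formula in \eqref{Psi_asymp} follows from \eqref{Psi_large}. For the first, we apply \eqref{main} with $s=1$, where $\Lambda=j_{\beta,1}^2$. We use the classical expansion $j_{\beta,1}=\beta+2^{-1/3}\ai\,\beta^{1/3}+O(\beta^{-1/3})$; see \cite[Eq.\ 10.21.40]{DLMF}. As $a\to\infty$, we find
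\[
\Psi(\tau)=2\log\frac{j_{\beta,1}}{\beta+1}+O(a^{-1})=\ai\,a^{-2/3}+O(a^{-1}),\qquad\tau=a^{-2}\big(1+O(a^{-1})\big).
\]
Since $\tau$ is continuous in $a$, it takes all small positive values. This proves the first formula for small $\tau$, and then for all $\tau\le1$ by Lemma \ref{Lem_rho} (iii). The proof of Theorem \ref{Thm_asymp} is complete. \qed

\smallskip
In the range of Corollary \ref{Cor_Airy} we have $a\ge1$ and $s\le a$. Then
\[
\frac1s\log\frac{\Gamma(a+s)}{\Gamma(a)}=\log a+O\Big(\frac{1+s}a\Big),\qquad\tau^{1/3}=sa^{-2/3}\Big(1+O\Big(\frac{1+s}a\Big)\Big).
\]
The first formula in \eqref{Psi_asymp} also holds for $\tau\ge1$, by Lemma \ref{Lem_rho} (iii), and $\tau^{1/2}/s\lesssim\sqrt s/a$. So \eqref{main} gives
\[
\frac{\log\Lambda}{2s}=\log(2a)+\frac{\ai}2\,a^{-2/3}+O\Big(\frac{1+s}a\Big).
\]
Exponentiating, and recalling that $2a=\beta+1$, we obtain the corollary. \qed

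\section{Sharp constants: proof of Theorem \ref{Thm_sharp}}

Let $G:=\I\,\I^*$, a non-negative self-adjoint operator on $L^2_\beta$, and let $\mu:=\|G\|=4^s/\Lambda$. By Lemma \ref{Lem_I} and Theorem \ref{Thm_unique}, $\mu$ is a simple eigenvalue of $G$. If $u$ is its eigenfunction, then $H_\beta u$ is the extremizer. We shall compute $G$ on Taylor coefficients. Although the resulting matrix is not symmetric, it retains the eigenvalue $\mu$.

\subsection{The action on monomials}
Let
\[
y(t):=(\I t^n)(t)=\frac{(1-t)^s}{\Gamma(s)}\int_0^1x^{s-1}\big(t+(1-t)x\big)^n\,\d x .
\]
This function is analytic in the unit disc, and its Taylor coefficients $y_m$ are continuous in $s$. The integral $\int_t^r(x-t)^{s-1}x^n\,\d x$ is homogeneous of degree $s+n$ in $(t,r)$. Euler's identity at $r=1$ gives
\[
(s+n)\,y(t)-t\,y'(t)=\frac{(1-t)^{s-1}}{\Gamma(s)},\qquad\text{that is,}\qquad(s+n-m)\,y_m=\frac{(1-s)_m}{m!\,\Gamma(s)}.
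\]
Since $\I^*t^n=\gamma_nt^n$, we conclude that
\begin{equation}\label{monomial}
G\,t^n=\sum_{m\ge0}M_{mn}\,t^m\qquad(0<t<1).
\end{equation}
For $s\in\N$, this identity follows by continuity in $s$.

\subsection{Schatten class membership}
For $m>s-1$, the reflection formula gives
\[
M_{mn}=(-1)^m\frac{\Gamma(m+1-s)}{m!}\cdot\frac{\sin\pi(s+n-m)}{\pi(s+n-m)}\cdot(-1)^n\gamma_n .
\]
The middle factor equals $\frac1{2\pi}\int_{-\pi}^\pi e^{i(s+n-m)\theta}\,\d\theta$. It defines a Toeplitz matrix with unimodular symbol, and hence a contraction on $\ell^2$. The outer factors are $O_{\alpha,\beta}((m+1)^{-s})$ and $O_{\alpha,\beta}((n+1)^{-s})$. Since $2ps>1$, they define diagonal operators in the Schatten class $\mathfrak S_{2p}$. The finitely many rows with $m\le s-1$ belong to $\ell^2$. By H\"older's inequality, $M\in\mathfrak S_p$, and consequently $M_N\to M$ in $\mathfrak S_p$.

We use two standard properties of regularized determinants \cite[Chapters 3 and 9]{Si}. The map $K\mapsto\det_p(\Id-K)$ is continuous on $\mathfrak S_p$. The zeros of the entire function $z\mapsto\det_p(\Id-zK)$ are the reciprocals of the non-zero eigenvalues of $K$, counted with algebraic multiplicity. The expression under the limit in \eqref{Ddef} is $\det_p(\Id-zM_N)$. Hence the limit exists and $D(z)=\det_p(\Id-zM)$.

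\subsection{Comparison of the spectra}
The argument below goes back to Krein and Lax; see \cite{La}. Identify $(u_n)\in\ell^2$ with the function $u(t)=\sum u_nt^n$. Hilbert's inequality gives $\int_0^1|u|^2\,\d t\le\pi\|u\|_{\ell^2}^2$, and $|u(t)|^2\le\frac43\|u\|^2_{\ell^2}$ for $0\le t\le\frac12$. Thus $\ell^2$ embeds continuously and injectively in $L^2_\beta$. The image is dense, as it contains the polynomials. By \eqref{monomial} and continuity, $Gu=Mu$ for all $u\in\ell^2$. In particular, every eigenvalue of $M$ is an eigenvalue of $G$, and so lies in $[0,\mu]$.

Suppose that $\mu$ is not an eigenvalue of $M$. Since $M$ is compact, $M-\mu$ then maps $\ell^2$ onto itself, and so $G-\mu$ has dense range in $L^2_\beta$. This is impossible, because $\mu$ is an eigenvalue of the self-adjoint operator $G$. Hence $\mu$ is an eigenvalue of $M$. For every $j\ge1$ we have
\[
\ker(M-\mu)^j\subset\ker(G-\mu)^j=\ker(G-\mu),
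\]
so its algebraic multiplicity is one. This proves (i), with $z_0=1/\mu$.

If $(u_n)$ is the corresponding eigenvector, then the extremizer is $H_\beta u$. Termwise integration gives the formula in (iii), up to the factor $2^{-\beta-1}$. The statement for general $d$ and $\delta$ follows from Section \ref{Sec_unique}.

\subsection{Expansion of the determinant}
Let $s\notin\N$. For a finite set $S$, Cauchy's determinant formula gives
\[
\det\Big(\frac1{s+n-m}\Big)_{m,n\in S}=s^{-|S|}\prod_{\substack{m,n\in S\\ m<n}}\frac{(n-m)^2}{(n-m)^2-s^2}.
\]
Expanding $\det(\Id-zM_N)$ in principal minors and using \eqref{matrix}, we obtain \eqref{series}.

If $s>\frac12$, then $M$ is of trace class. Its principal minors of order $r$ are the diagonal entries of $\wedge^rM$, so the sum of their absolute values is at most $\|M\|_{\mathfrak S_1}^r/r!$. The series over all finite sets $S$ therefore converges absolutely, and its sum is $D(z)$. This proves (ii). \qed

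\end{document}
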